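# The classification of quantum symmetric Kac–Moody pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb constructed coideal subalgebras $B_{\mathbf c,\mathbf s}$ of quantized symmetrizable Kac–Moody algebras and showed that they are maximal quantizations of certain symmetric subalgebras. He left open whether there are others. For indecomposable Cartan matrices of infinite type, we determine which involutions admit a coideal quantization, and we classify these quantizations up to inverting grouplike elements. The maximal ones are exactly the torus conjugates of Kolb's algebras. Involutions of the first kind admit no quantization. In finite type, our results remove the maximality hypothesis from Letzter's uniqueness theorem and, for non-Hermitian pairs, also the hypothesis that the involution is maximally split.

## 1. Introduction

### 1.1. Setting

We follow [Ko], but write $\mathfrak g$ and $U$ for its $\mathfrak g'$ and $U_q(\mathfrak g')$.

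Let $\mathbb K$ be algebraically closed of characteristic $0$. Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix. Let $\mathfrak g=\mathfrak n^+\oplus\mathfrak h\oplus\mathfrak n^-$ be the derived algebra of $\mathfrak g(A)$, with generators $e_i,f_i,h_i$, and put $\mathfrak b^\pm=\mathfrak h\oplus\mathfrak n^\pm$. The root lattice $Q$ carries the form $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$. Define $t_\lambda\in\mathfrak h$, additively in $\lambda\in Q$, by $t_{\alpha_i}=t_i=\epsilon_ih_i$.

The torus $\mathbb T=\operatorname{Hom}(Q,\mathbb K^\times)$ acts on $\mathfrak g$ through the root grading. An *involution* means a nontrivial automorphism of $\mathfrak g$ obtained by restricting an automorphism of order two of $\mathfrak g(A)$.

Let $k=\mathbb K(q)$. The quantum group $U$ over $k$ has generators $E_i,F_i,K_\lambda$ $(\lambda\in Q)$. With $K_i=K_{\alpha_i}$, its coproduct is
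$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\lambda=K_\lambda\otimes K_\lambda .$$
Put $\hbar=q-1$ and $\mathbf A=\mathbb K[q]_{(\hbar)}$. The $\mathbf A$-form $U_{\mathbf A}$ is generated by the $E_i,F_i,K_\lambda,(K_\lambda-1)/\hbar$. It has a triangular decomposition, and $U_{\mathbf A}/\hbar U_{\mathbf A}=U(\mathfrak g)$. The listed generators specialize to $e_i,f_i,1,t_\lambda$ [Ko, §10]. For a subspace $W\subset U$, let $\overline W$ be the image of $W\cap U_{\mathbf A}$ in $U(\mathfrak g)$.

**Definition.** A *quantization* of a Lie subalgebra $\mathfrak k\subset\mathfrak g$ is a unital subalgebra $B\subset U$ with $\Delta B\subset B\otimes U$ and $\overline B=U(\mathfrak k)$. It is *localized* if the monoid $L(B)=\{\lambda: K_\lambda\in B\}$ is a group.

Inverting the grouplike elements of any quantization gives a localized quantization (Lemma 2.2).

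Call $(X,\tau)$ *compatible* if $X\subset I$ is of finite type and $\tau$ is a diagram automorphism with $\tau^2=1$ that preserves $X$ and acts on it as $-w_X$. Put
$$\Theta=-w_X\tau,\qquad Q^\Theta=\{\lambda\in Q:\Theta\lambda=\lambda\},$$
$$I_{ns}=\{i\notin X:\ \tau i=i,\ a_{ij}=0\text{ for all }j\in X\}.$$
The pair is *admissible* if moreover $\alpha_i(\rho_X^\vee)\in\mathbb Z$ whenever $i=\tau i\notin X$. An admissible pair defines an automorphism $\theta(X,\tau)$ with square $1$. Every involution of the second kind is conjugate to one of these [Ko, Thm. 2.7].

For $i\notin X$, fix a nonzero $\mathbb K$-multiple $Y_i$ of $T_{w_X}(E_{\tau i})\in U^+_{-\Theta\alpha_i}$, where $T_{w_X}$ is Lusztig's automorphism. It specializes to a nonzero root vector $y_i$. For admissible pairs we take Kolb's normalization $Y_i=\theta_q(F_iK_i)$. Then $y_i=\theta(X,\tau)f_i$, and $Y_i=-E_{\tau i}$ if $w_X\alpha_i=\alpha_i$. Set
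$$B_i=F_i+c_iY_iK_i^{-1}+s_iK_i^{-1}\qquad(i\notin X,\ c_i,s_i\in k).\tag{1.1}$$
For a subgroup $L\subset Q^\Theta$, let $B^L_{\mathbf c,\mathbf s}$ be the algebra generated by
$$K_\lambda\ (\lambda\in L),\qquad E_jK_j^{-1},\,F_j\ (j\in X),\qquad B_i\ (i\notin X).$$
Kolb's algebra $B_{\mathbf c,\mathbf s}$ is the case $L=Q^\Theta$. Let $\mathcal P$ be the set of $(\mathbf c,\mathbf s)$ satisfying:

- **(P1)** $c_i,s_i\in\mathbf A$ and $c_i(1)=1$.
- **(P2)** $c_i=c_{\tau i}$ if $\tau i\ne i$ and $(\alpha_i,\Theta\alpha_i)=0$.
- **(P3)** $s_j=0$ unless $j\in I_{ns}$ and $a_{ij}$ is even for all $i\in I_{ns}$.

Condition (P3) is the one used in the proof in [Ko, §5.3] and in [BK]. Its two indices are transposed in the definition of $\mathcal S$ in [Ko].

### 1.2. Previous results

**Kolb's theorem** [Ko, Prop. 5.2, Thms. 10.8 and 10.11]. *If $(X,\tau)$ is admissible and $(\mathbf c,\mathbf s)\in\mathcal P$, then $B_{\mathbf c,\mathbf s}$ is a maximal quantization of $\mathfrak g^{\theta(X,\tau)}$.*

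In finite type this is due to Letzter. She also proved the converse there: a maximal quantization of $\mathfrak g^{\theta(X,\tau)}$ has this form [Le1, Thm. 5.8], [Le2, Thm. 7.5]. Kolb posed the Kac–Moody converse as a problem [Ko, Rem. 5.7 and §9.3]. To my knowledge it has remained open.

The construction has since been extended to pseudo-symmetric pairs [RV], [AV]. Two later classification results concern other settings. De Commer, Neshveyev, Tuset and Yamashita treat formal quasi-coactions in finite type up to twisting [DNTY]. Lu classifies homogeneous coideal quantizations of twisted current algebras inside Yangians [Lu].

### 1.3. New results

Let $\delta$ be the standard cobracket of $\mathfrak g$. Call $\mathfrak k$ *coisotropic* if $\delta(\mathfrak k)\subset\mathfrak k\otimes\mathfrak g+\mathfrak g\otimes\mathfrak k$.

**Theorem A.** *Let $\theta$ be any involution. If $A$ is of finite type, assume that $\mathfrak g^\theta$ has trivial centre. The following are equivalent.*

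1. *$\mathfrak g^\theta$ has a quantization.*
2. *$\mathfrak g^\theta$ is coisotropic.*
3. *$\theta$ is $\mathbb T$-conjugate to $\theta(X,\tau)$ for an admissible pair $(X,\tau)$.*

*In particular, in infinite type no involution of the first kind admits a quantization.*

The torus acts on $U$ by Hopf automorphisms compatible with specialization. So it remains to treat $\theta(X,\tau)$.

**Theorem B.** *Let $A$ be of any type, let $(X,\tau)$ be admissible, and put $\mathfrak k=\mathfrak g^{\theta(X,\tau)}$.*

1. *The map $(\mathbf c,\mathbf s,L)\mapsto B^L_{\mathbf c,\mathbf s}$ is a bijection from*
$$\mathcal P\times\{\text{subgroups }L:\ (1+\Theta)Q\subset L\subset Q^\Theta\}$$
*onto the set of localized quantizations of $\mathfrak k$.*
2. *Every quantization of $\mathfrak k$ lies in exactly one $B_{\mathbf c,\mathbf s}$ with $(\mathbf c,\mathbf s)\in\mathcal P$. These algebras are precisely the maximal quantizations.*

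Part 2 solves Kolb's problem. For the Chevalley involution $Q^\Theta=0$, so every quantization equals some $B_{\mathbf c,\mathbf s}$. For example, the $q$-Onsager algebras are the only quantizations of the Onsager algebra in $U_q(\widehat{\mathfrak{sl}}_2)$. Non-maximal localized quantizations also occur: for $\mathfrak{sl}_4$ with $X=\{1,3\}$ and $\tau=1$, the subgroup $(1+\Theta)Q$ has index $2$ in $Q^\Theta$.

The rigidity behind Theorem B does not require an involution. For a compatible pair, let $\mathfrak g_X$ be generated by the $e_j,f_j$ with $j\in X$, and put
$$\mathfrak n_X^\pm=\mathfrak n^\pm\cap\mathfrak g_X,\qquad \mathfrak t=\operatorname{span}\{t_\lambda:\lambda\in Q^\Theta\},\qquad\mathfrak m=\mathfrak g_X+\mathfrak t.$$
Say that a Lie subalgebra $\mathfrak k$ has *type $(X,\tau)$* if
$$\mathfrak m\subset\mathfrak k,\qquad \mathfrak k+\mathfrak b^+=\mathfrak g,\qquad \mathfrak k\cap\mathfrak b^+=\mathfrak n_X^+\oplus\mathfrak t .$$
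This expresses an Iwasawa decomposition. It holds for $\mathfrak g^{\theta(X,\tau)}$, and for the pseudo-fixed-point subalgebras of [RV] intersected with $\mathfrak g$.

**Theorem C.** *Let $\mathfrak k$ have type $(X,\tau)$, let $B$ be a localized quantization of $\mathfrak k$, and put $L=L(B)$. Then:*

1. *$L$ is a finite index subgroup of $Q^\Theta$ containing $2\alpha_j$ for all $j\in X$.*
2. *For each $i\notin X$, the algebra $B$ contains exactly one element of the form (1.1), and $B=B^L_{\mathbf c,\mathbf s}$ for these parameters.*
3. *We have $s_i=0$ for $i\notin I_{ns}$. Moreover $c_i,\hbar s_i\in\mathbf A$ and $f_i+\overline{c_i}\,y_i-\overline{\hbar s_i}\,t_i\in\mathfrak k$.*

The main difficulty is that a lift of $x\in\mathfrak k$ to $B$ may contain terms of large degree that vanish at $q=1$. Section 3 uses the cobracket to produce lifts of the correct degree.

## 2. Preliminaries

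### 2.1. The lattice $Q^\Theta$

Let $(X,\tau)$ be compatible. Let $Q_X$ be spanned by the $\alpha_j$ with $j\in X$, and put $Q_X^+=Q_X\cap Q^+$. The involution $\Theta$ fixes $Q_X$, and $\Theta\alpha_i\equiv-\alpha_{\tau i}$ modulo $Q_X$. In particular it fixes $\alpha_i+\Theta\alpha_{\tau i}$, hence also $\alpha_i-\alpha_{\tau i}$. Thus
$$Q^\Theta=Q_X+\sum_{i\notin X}\mathbb Z(\alpha_i-\alpha_{\tau i}).$$
For $i\notin X$ it follows that
$$Q^\Theta\cap Q^+=Q_X^+,\qquad(\alpha_i+Q^\Theta)\cap Q^+=\{\alpha_i,\alpha_{\tau i}\}+Q_X^+ .\tag{2.1}$$
Evaluating on $t_i-t_{\tau i}$ and on the $t_j$ with $j\in X$ gives
$$\alpha_i|_{\mathfrak t}=\alpha_{\tau i}|_{\mathfrak t}\iff\tau i=i,\qquad\quad\alpha_i|_{\mathfrak t}=0\iff i\in I_{ns}.\tag{2.2}$$
Define $d(\sum n_i\alpha_i)=\sum_{i\notin X}n_i$. This function vanishes on $Q^\Theta$.

### 2.2. Supports

The techniques of this subsection go back to [Le2]; see also [Ko, §5.2] and [HK].

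For $\alpha,\beta\in Q^+$ and $\lambda\in Q$, put $G_\beta=U^-_{-\beta}K_\beta$ and $U(\alpha,\beta,\lambda)=U^+_\alpha G_\beta K_\lambda$. Then $U$ is the direct sum of these spaces. A triple $(\alpha,\beta,\lambda)$, and also the pair $(\alpha,\beta)$, *occurs* in $x$ if the corresponding component of $x$ is nonzero. Pairs are ordered componentwise. Let $P_\lambda$ be the projection onto $\bigoplus_{\alpha,\beta}U(\alpha,\beta,\lambda)$.

For $x\in U(\alpha,\beta,\lambda)$ we have
$$\Delta x\in\bigoplus_{(\alpha',\beta')\le(\alpha,\beta)}U(\alpha-\alpha',\beta-\beta',\lambda+\alpha'+\beta')\otimes U(\alpha',\beta',\lambda).\tag{2.3}$$
The terms for $(\alpha',\beta')=(0,0)$ and $(\alpha,\beta)$ are $x\otimes K_\lambda$ and $K_{\lambda+\alpha+\beta}\otimes x$.

**Lemma 2.1.** *Let $W$ be a right coideal of $U$.*

(a) *$W=\bigoplus_\lambda P_\lambda W$.*

(b) *If $(\alpha,\beta,\lambda)$ occurs in $x\in W$, then $K_{\lambda+\alpha+\beta+\gamma}\in W$ for some $\gamma\in Q^+$. If $(\alpha,\beta)$ is maximal among the pairs occurring in $x$, one can take $\gamma=0$.*

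(c) *If $W'\supsetneq W$ is a right coideal, there are $\lambda$ and $b\in P_\lambda W'\setminus W$ with $\Delta b-b\otimes K_\lambda\in W\otimes U$.*

*Proof.* (a) By (2.3), $P_\lambda=(\mathrm{id}\otimes\varepsilon P_\lambda)\Delta$.

(b) Choose $(\alpha',\beta')\ge(\alpha,\beta)$ maximal among the pairs occurring in $P_\lambda x$. Let $x'$ be the $(\alpha',\beta',\lambda)$-component of $x$. The component of $\Delta x$ in $U\otimes U(\alpha',\beta',\lambda)$ is $K_{\lambda+\alpha'+\beta'}\otimes x'$.

(c) Among the elements of $\bigcup_\lambda P_\lambda W'$ outside $W$, choose $b$ so that the largest height of $\alpha+\beta$ over the occurring pairs is minimal. The first tensor factors of $\Delta b-b\otimes K_\lambda$ lie in $W'$ and involve smaller heights. By (a) and minimality they lie in $W$. ∎

**Lemma 2.2.** *If $B$ is a quantization of $\mathfrak k$, then $B^{\rm loc}=\bigcup_{\lambda\in L(B)}BK_{-\lambda}$ is a localized quantization of $\mathfrak k$.*

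*Proof.* The union is directed, so it is a right coideal. For $\lambda\in L(B)$, conjugation by $K_\lambda$ maps $B^{\rm loc}$ into itself. This operator is locally finite and invertible, so its inverse also preserves $B^{\rm loc}$. Hence $B^{\rm loc}$ is an algebra. Clearly $L(B^{\rm loc})=L(B)-L(B)$. Each $K_\lambda$ is a unit of $U_{\mathbf A}$ specializing to $1$, so $\overline{B^{\rm loc}}=\overline B$. ∎

## 3. Lifts of the correct degree

Write $x\wedge y=x\otimes y-y\otimes x$. The formula
$$\delta(\bar b)=\overline{\hbar^{-1}(\Delta b-\Delta^{\rm op}b)}\qquad(b\in U_{\mathbf A})$$
is independent of the lift $b$. It restricts to the standard cobracket on $\mathfrak g$, the $1$-cocycle with
$$\delta(e_i)=t_i\wedge e_i,\qquad\delta(f_i)=t_i\wedge f_i,\qquad\delta(\mathfrak h)=0.$$
Induction on height gives
$$\delta(x)\in t_\alpha\wedge x+\mathfrak n^+\otimes\mathfrak n^+\qquad(x\in\mathfrak g_\alpha,\ \alpha>0).\tag{3.1}$$

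**Lemma 3.1.** *Let $W\subset W'$ be right coideals containing $1$. Suppose that $\lambda\in Q$ satisfies $\Delta b-b\otimes K_\lambda\in W\otimes U$ for all $b\in W'$. Put $\mathfrak w=\overline W\cap\mathfrak g$. Then*
$$\delta(x)-x\wedge t_\lambda\in\mathfrak w\otimes\mathfrak g+\mathfrak g\otimes\mathfrak w\qquad\text{for all }x\in\overline{W'}\cap\mathfrak g.$$

*Proof.* The $\mathbf A$-module $N=U_{\mathbf A}/(W\cap U_{\mathbf A})$ is torsion-free, hence flat. So $N\otimes_{\mathbf A}N$ embeds in $(U/W)\otimes_k(U/W)$.

Let $b\in W'\cap U_{\mathbf A}$ lift $x$. Since $1\in W$, the image of $\Delta b$ in $N\otimes N$ is $b\otimes(K_\lambda-1)$. Therefore
$$\hbar^{-1}(\Delta b-\Delta^{\rm op}b)=b\wedge\frac{K_\lambda-1}{\hbar}\quad\text{in }N\otimes N.$$
Reduce modulo $\hbar$. We have $N/\hbar N=U(\mathfrak g)/\overline W$, and this space contains $\mathfrak g/\mathfrak w$. ∎

The case $W=W'$, $\lambda=0$ is the familiar fact that a quantizable subalgebra is coisotropic (compare [CG]).

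Now fix a compatible pair $(X,\tau)$ and a subalgebra $\mathfrak k$ such that
$$\mathfrak k\text{ is coisotropic},\qquad\mathfrak k+\mathfrak b^+=\mathfrak g,\qquad\mathfrak k\cap\mathfrak b^+\subset\mathfrak t+\mathfrak n^+.\tag{3.2}$$
Let $\eta:Q\to\mathbb K$ be additive and zero on $Q^\Theta$. By (3.2) there is a unique $\xi_\eta\in\mathfrak g^*$ that vanishes on $\mathfrak k+\mathfrak n^+$ and satisfies $\xi_\eta(t_\lambda)=\eta(\lambda)$. Put $D_\eta=(\xi_\eta\otimes\mathrm{id})\delta$. Coisotropy and (3.1) give
$$D_\eta\mathfrak k\subset\mathfrak k,\quad D_\eta\mathfrak h=0,\quad D_\eta|_{\mathfrak g_\alpha}=\eta(\alpha)\ \ (\alpha>0),\quad D_\eta f_i=\eta(\alpha_i)f_i-\xi_\eta(f_i)t_i.\tag{3.3}$$
Write $D=D_d$. For a quantization $B$ and an integer $n\ge0$, put
$$B^{(n)}=\bigoplus_{d(\lambda)\ge-n}P_\lambda B .$$
By (2.3), this is a right coideal. It contains $1$.

**Proposition 3.2.** *Let $B$ be a quantization of a subalgebra $\mathfrak k$ satisfying (3.2). If $x\in\mathfrak k$ and $Dx=nx$, then $x\in\overline{B^{(n)}}$.*

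*Proof.* A lift of $x$ lies in a finite-dimensional right coideal $V\subset B$. Lemma 2.1(c) gives a chain of right coideals
$$B^{(n)}=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_m=B^{(n)}+V$$
with $W_j=W_{j-1}+kb_j$, where $b_j\in P_{\lambda_j}B$ and $\Delta b_j-b_j\otimes K_{\lambda_j}\in W_{j-1}\otimes U$. Since $b_j\notin B^{(n)}$, we have $d(\lambda_j)<-n$.

Let $j$ be minimal with $x\in\overline{W_j}$, and suppose $j>0$. Apply $\xi_d\otimes\mathrm{id}$ to the conclusion of Lemma 3.1 for $W_{j-1}\subset W_j$. The functional $\xi_d$ vanishes on $\overline B\cap\mathfrak g=\mathfrak k$, so
$$(n+d(\lambda_j))x=Dx+d(\lambda_j)x\in\overline{W_{j-1}}.$$
The scalar is nonzero, which contradicts minimality. ∎

## 4. Proof of Theorem C

The subalgebra $\mathfrak k$ satisfies (3.2). Let $\mathcal M$ be generated by the $E_j,F_j,K_j^{\pm1}$ with $j\in X$. Consider the Hopf subalgebra
$$H=\sum_{\lambda\in Q^\Theta}\mathcal MK_\lambda=\bigoplus_{\alpha,\beta\in Q_X^+,\ \lambda\in Q^\Theta}U(\alpha,\beta,\lambda),$$
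and write $U^{\ge0}=U^+U^0$.

If $K_\lambda\in B$, then $t_\lambda\in\mathfrak k\cap\mathfrak h=\mathfrak t$. Thus $L\subset Q^\Theta$. By Lemma 2.1(b), every triple occurring in an element of $B$ satisfies
$$\lambda+\alpha+\beta+\gamma\in Q^\Theta\quad\text{for some }\gamma\in Q^+.\tag{4.1}$$
Applying $d$ shows that $B^{(0)}=B\cap H$. Since $\delta(\mathfrak m)\subset\mathfrak m\otimes\mathfrak m$, we have $D\mathfrak m=0$. Proposition 3.2 therefore gives
$$\mathfrak m\subset\overline{B\cap H}.\tag{4.2}$$

**Step 1: $L$ has finite index in $Q^\Theta$.** Let $p=\dim\mathfrak n_X^+$ and $r=\operatorname{rank}Q^\Theta$, so that $\dim\mathfrak m=2p+r$. Lift a basis of $\mathfrak m$ to $B\cap H$. The ordered monomials of degree at most $n$ in these lifts are linearly independent, because their specializations are. They span a space $V_n\subset B$ of dimension $\binom{n+2p+r}{2p+r}$.

By the defining relations of $U$, the triples occurring in $V_n$ have $\alpha,\beta\in Q_X^+$, and all coordinates of $\alpha,\beta,\lambda$ are $O(n)$. The projection onto the components with $\lambda+\alpha+\beta\in L$ is injective on $B$, by Lemma 2.1(b). Hence $\dim V_n=O(n^{2p+\operatorname{rank}L})$, which forces $\operatorname{rank}L=r$.

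Conjugation by $\{K_\lambda\}_{\lambda\in L}$ and by $\{K_\lambda\}_{\lambda\in Q^\Theta}$ therefore have the same joint eigenspaces. So $K_\lambda$ normalizes $B$ for every $\lambda\in Q^\Theta$.

**Step 2: the algebra $B\cap H$.** We claim that every nonzero $(\alpha,\beta,\lambda)$-component of an element $b\in B\cap H$ lies in $B$ and satisfies $\lambda+\alpha+\beta\in L$. The argument is the one used for triangular decompositions in [HK].

The form is nondegenerate on $Q_X$. By Step 1 and Lemma 2.1(a), we may assume that $b=P_\lambda b$ and that $\alpha-\beta$ is constant on the pairs occurring in $b$. Take a maximal such pair $(\alpha,\beta)$. Then $\lambda+\alpha+\beta\in L$. Write the corresponding component as $\sum_lu_lg_lK_\lambda$, with linearly independent $u_l\in U_\alpha^+$ and linearly independent $g_l\in G_\beta$.

No other component of $b$ contributes to the parts of $\Delta b$ in $U\otimes U(0,\beta,\lambda)$ and $U\otimes U(\alpha,0,\lambda)$. These parts are
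$$\sum_lu_lK_{\lambda+\beta}\otimes g_lK_\lambda\qquad\text{and}\qquad\sum_lK_\alpha g_lK_\lambda\otimes u_lK_\lambda .$$
So $u_lK_{\lambda+\beta}$ and $g_lK_{\lambda+\alpha}$ lie in $B$. Multiplying their product by $K_{-\lambda-\alpha-\beta}$ gives $u_lg_lK_\lambda\in B$. Subtract this component and induct. This proves the claim.

Let $j\in X$. By (4.2), the pairs $(\alpha_j,0)$ and $(0,\alpha_j)$ occur in elements of $B\cap H$. The claim gives $E_jK_j^{-1},F_j\in B$. The element $E_jK_j^{-1}F_j-q^{2\epsilon_j}F_jE_jK_j^{-1}$ is a nonzero multiple of $1-K_j^{-2}$, so $2\alpha_j\in L$. This proves part 1.

**Step 3: $B\cap U^{\ge0}\subset H$.** Suppose not. Lemma 2.1(c), applied to $B\cap H\cap U^{\ge0}\subsetneq B\cap U^{\ge0}$, gives an element
$$b=(s+u)K_\lambda\in B\setminus H,\qquad s\in k,\quad u=\sum_{\alpha>0}u_\alpha\in U^+,$$
with $\Delta b-b\otimes K_\lambda\in H\otimes U$. The term $K_{\lambda+\alpha}\otimes u_\alpha K_\lambda$ of $\Delta b$ shows that $\lambda+\alpha\in Q^\Theta$ whenever $u_\alpha\ne0$. If $\lambda\in Q^\Theta$, then $b\in H$ by (2.1). So $\lambda\notin Q^\Theta$, and no weight of $u$ lies in $Q_X$.

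Rescale $b$ so that $(u,\hbar s)$ is integral and nonzero modulo $\hbar$. Then $b-s=uK_\lambda+s(K_\lambda-1)$ specializes to a nonzero element
$$\bar u+\overline{\hbar s}\,t_\lambda\in U(\mathfrak k)\cap U(\mathfrak b^+)=U(\mathfrak n_X^+\oplus\mathfrak t).$$
This is impossible, because no weight of $\bar u$ lies in $Q_X$ and $t_\lambda\notin\mathfrak t$.

**Step 4: adjoining the remaining grouplike elements.** Put $\widetilde B=\sum_\mu BK_\mu$, where $\mu$ runs through representatives of $Q^\Theta/L$, including $0$. By Steps 1 and 2, $\widetilde B$ is a right coideal subalgebra containing $H$. It also satisfies (4.1).

Let $x=\sum b_\mu K_\mu$ with $b_\mu\in B$. Let $(\alpha,\beta)$ be maximal among all pairs occurring in the $b_\mu$. By Lemma 2.1(b), the triples $(\alpha,\beta,\lambda)$ occurring in $b_\mu K_\mu$ satisfy $\lambda+\alpha+\beta\in\mu+L$. Terms with different $\mu$ therefore cannot cancel. So for such a maximal pair:

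$(\ast)$ the $(\alpha,\beta)$-part of $b_\mu K_\mu$ is the sum of the $(\alpha,\beta,\lambda)$-components of $x$ with $\lambda+\alpha+\beta\in\mu+L$.

In particular, if $x\in U^{\ge0}$, then every $b_\mu$ lies in $U^{\ge0}$. Step 3 gives
$$\widetilde B\cap U^{\ge0}\subset H.\tag{4.3}$$

**Step 5: $\widetilde B$ contains an element (1.1).** Fix $i\notin X$ and put
$$M=\widetilde BK_i\cap\bigoplus_{\lambda\in Q^\Theta}P_\lambda U.$$
Left or right multiplication by $\mathcal M$ changes each of $\alpha,\beta,\lambda$ only by elements of $Q_X$, and $K_i$ normalizes $H$. So $M$ is an $H$-bimodule.

We first show that $(0,\alpha_i)$ occurs in an element of $M$. By (3.3), $D$ is diagonalizable on $\mathbb Kf_i+\mathfrak b^+$, and it acts as $1$ on the quotient by $\mathfrak b^+$. Since $\mathfrak k$ is $D$-stable and meets $f_i+\mathfrak b^+$, there is $x\in\mathfrak k\cap(f_i+\mathfrak b^+)$ with $Dx=x$. Proposition 3.2 lifts $x$ to some $b\in B^{(1)}$. A triple $(0,\alpha_i,\lambda)$ with $d(\lambda)\ge-1$ occurs in $b$. In (4.1) this forces $d(\gamma)=0$, so $\lambda+\alpha_i\in Q^\Theta$. Thus $P_\lambda(b)K_i\in M$, as required.

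Next let $\mathcal N=\mathcal MU^0$. Let $\pi_0:U\to\mathcal N$ be the projection killing the components with $d(\alpha+\beta)>0$. It is a coalgebra map by (2.3), and it is an $\mathcal N$-bimodule map. Hence $\rho=(\mathrm{id}\otimes\pi_0)\Delta$ is a coaction satisfying
$$\rho(axa')=\Delta(a)\rho(x)\Delta(a')\qquad(a,a'\in\mathcal N).$$
Its coinvariants are therefore stable under $\operatorname{ad}\mathcal N$. For $j\notin X$ they contain $E_j$ and $F_jK_j$, so they contain
$$V_j^+=\operatorname{ad}(\mathcal M)E_j\qquad\text{and}\qquad V_j^-=\operatorname{ad}(\mathcal M)(F_jK_j).$$
By [Ko, Lemma 3.5], these are finite-dimensional simple $\mathcal M$-modules with highest weight vectors $Y_{\tau j}$ and $F_jK_j$, respectively. Put
$$V=k1\oplus\bigoplus_{j\in\{i,\tau i\}}(V_j^+\oplus V_j^-).$$

By (4.1) and (2.1), the pairs occurring in $M$ satisfy $\alpha+\beta\in\{0,\alpha_i,\alpha_{\tau i}\}+Q_X^+$. The identity $ax=\operatorname{ad}(a_{(1)})(x)\,a_{(2)}$ then gives $M\subset V\mathcal N$. Write $\rho(x)=x_{(0)}\otimes x_{(1)}$. The map $x\mapsto x_{(0)}S(x_{(1)})$ fixes coinvariants and sends $va$ to $\varepsilon(a)v$ for $v\in V$, $a\in\mathcal N$. So the coinvariants of $M$ are $M\cap V$.

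By (2.3), $\rho(M)\subset M\otimes H$. The fundamental theorem of Hopf modules [Sw, Thm. 4.1.1] now yields
$$M=(M\cap V)H.$$
Since $(0,\alpha_i)$ occurs in $M$, the $\operatorname{ad}H$-module $M\cap V$ projects nontrivially to $V_i^-$, hence onto it. By complete reducibility, $M\cap V$ contains an $\mathcal M$-highest weight vector of $\mathfrak t$-weight $-\alpha_i|_{\mathfrak t}$ that projects to $F_iK_i$.

The highest weight vectors of $V$ are spanned by $1$, $F_jK_j$ and $Y_j$ for $j\in\{i,\tau i\}$. Their $\mathfrak t$-weights are $0$, $-\alpha_j|_{\mathfrak t}$ and $-\alpha_j|_{\mathfrak t}$. By (2.2), our vector is $F_iK_i+c_iY_i+s_i$, with $s_i=0$ unless $i\in I_{ns}$. Hence $B_i\in\widetilde B$.

**Step 6: $B_i\in B$.** Write $B_i=\sum b_\mu K_\mu$. By $(\ast)$, each pair occurring in a $b_\mu$ is $(0,\alpha_i)$ or has the form $(\alpha,0)$, and $b_0\in F_i+U^{\ge0}$. By (4.3), $b_0-B_i\in H$. Since $P_{-\alpha_i}H=0$, we obtain
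$$B_i=P_{-\alpha_i}b_0\in B.$$
Two elements of $B$ of the form (1.1) differ by an element of $H\cap P_{-\alpha_i}U=0$, by Step 3. So $c_i$ and $s_i$ are unique.

**Step 7: generation.** Put $B_j=F_j$ for $j\in X$. For a word $\mathbf j$ in $I$, let $F_{\mathbf j}$ and $B_{\mathbf j}$ be the corresponding monomials. Then $B_{\mathbf j}-F_{\mathbf j}$ is a left $U^{\ge0}$-linear combination of monomials $F_{\mathbf j'}$ for proper subwords $\mathbf j'$.

Fix a basis of $U^-$ consisting of monomials. Write $b\in B$ as $\sum a_{\mathbf j}F_{\mathbf j}$ with $a_{\mathbf j}\in U^{\ge0}$, and let $n$ be the largest length occurring. Define functionals by $\phi_{\mathbf j}(aF_{\mathbf j'})=\varepsilon(a)\delta_{\mathbf j\mathbf j'}$. For $|\mathbf j|=n$ we have
$$a_{\mathbf j}=(\mathrm{id}\otimes\phi_{\mathbf j})\Delta b\in B\cap U^{\ge0}.$$
By Steps 2 and 3, these $a_{\mathbf j}$ lie in $B^L_{\mathbf c,\mathbf s}$. Subtracting $\sum_{|\mathbf j|=n}a_{\mathbf j}B_{\mathbf j}$ lowers $n$. By induction, $B=B^L_{\mathbf c,\mathbf s}$.

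**Step 8: integrality.** Let $m\ge0$ be minimal with $\hbar^mc_i,\hbar^{m+1}s_i\in\mathbf A$. If $m>0$, then $\hbar^m(B_i-s_i)$ specializes to a nonzero element of $\mathfrak k\cap(\mathbb Ky_i+\mathbb Kt_i)$. This space is zero, because $\mathfrak k\cap\mathfrak b^+=\mathfrak n_X^+\oplus\mathfrak t$. So $m=0$, and specializing $B_i-s_i$ completes the proof. ∎

## 5. Proof of Theorem B

Let $\mathfrak u^\pm$ be the sum of the root spaces $\mathfrak g_\alpha$ with $\pm d(\alpha)>0$. The automorphism $\theta(X,\tau)$ fixes $\mathfrak g_X$, exchanges $\mathfrak u^+$ and $\mathfrak u^-$, and sends $t_\lambda$ to $t_{\Theta\lambda}$. Hence $\mathfrak k$ has type $(X,\tau)$.

### 5.1. The conditions are necessary

Let $B$ be a localized quantization, and write $B=B^L_{\mathbf c,\mathbf s}$ as in Theorem C.

We have $f_i+y_i\in\mathfrak k$ and $\mathfrak k\cap(\mathbb Ky_i+\mathbb Kt_i)=0$. Part 3 of Theorem C therefore gives $\overline{c_i}=1$ and $\overline{\hbar s_i}=0$. This is (P1).

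In particular $c_i\neq0$. Lemma 2.1(b), applied to the term $Y_iK_i^{-1}$ of $B_i$, gives $\alpha_i+\Theta\alpha_i\in L$. Together with $2\alpha_j\in L$ for $j\in X$, this gives $(1+\Theta)Q\subset L$.

If (P2) failed at $i$, then $(K_iK_{\tau i})^{-1}\in B$ by [Ko, Lemmas 5.3 and 5.4]. This contradicts $L\subset Q^\Theta$.

For (P3), let $i,j\in I_{ns}$ with $a=-a_{ij}$ odd. We must show that $s_j=0$. Put
$$Z=\sum_{n=0}^{a+1}(-1)^n\begin{bmatrix}a+1\\ n\end{bmatrix}_{q^{\epsilon_i}}B_i^{a+1-n}B_jB_i^n .$$
Let $U'$ be the Hopf subalgebra of $U$ attached to $\{i,j\}$. By the quantum Serre relation, $Z$ is a left $(U'\cap U^{\ge0})$-linear combination of the linearly independent monomials $F_i^m$ $(m\le a+1)$ and $F_i^mF_jF_i^n$ $(m+n\le a)$. Moreover $B\cap U'\cap U^{\ge0}\subset H\cap U'=k$. The reduction of Step 7 therefore gives
$$Z=\sum_{m+n\le a}p_{mn}B_i^mB_jB_i^n+\sum_mp_mB_i^m\qquad(p_{mn},p_m\in k).$$

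There is an algebra automorphism of $U$ that negates $K_j$ and $F_j$ and fixes the other Chevalley generators. It fixes $B_i$ and negates $B_j$, so the last sum vanishes. The specializations of the $B_i^mB_jB_i^n$ with $m+n\le a$ are linearly independent, since their leading terms $f_i^mf_jf_i^n$ are. Hence $p_{mn}\in\mathbf A$.

We have thus found a polynomial $\Pi(x,y)=\sum\Pi_{mn}x^my^n\in\mathbf A[x,y]$, monic of degree $a+1$ in $x$, with
$$\sum\Pi_{mn}B_i^mB_jB_i^n=0.\tag{5.1}$$
Applying the counit gives $\Pi(s_i,s_i)s_j=0$. It remains to prove that $\Pi(s_i,s_i)\ne0$.

Put $z=f_i-e_i$, so that $\overline{B_i}=z+\overline{s_i}$. Define $\chi(x)=\overline\Pi(\overline{s_i}+x,\overline{s_i})$. Specialize (5.1), take the part of degree $-1$ in $\alpha_j$, and reduce modulo $U(\mathfrak g)z$. Left multiplication by $z$ is the sum of $\operatorname{ad}z$ and right multiplication by $z$, and these two operators commute. We obtain
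$$\chi(\operatorname{ad}z)f_j\in\mathfrak g\cap U(\mathfrak g)z=\mathbb Kz.$$
This vector has degree $-1$ in $\alpha_j$, so it is zero.

The vector $f_j$ generates the simple module of dimension $a+1$ over $\langle e_i,f_i,h_i\rangle$. It is cyclic for $\operatorname{ad}z$, because $(\operatorname{ad}z)^mf_j$ equals $(\operatorname{ad}f_i)^mf_j$ plus terms of higher weight. So $\chi$ is the characteristic polynomial of $z$ on this module. Its roots are $\sqrt{-1}\,(a-2m)$ for $0\le m\le a$, and none is zero since $a$ is odd. Hence $\overline{\Pi(s_i,s_i)}=\chi(0)\ne0$. This proves (P3).

### 5.2. The conditions are sufficient

Let $(\mathbf c,\mathbf s)\in\mathcal P$ and $(1+\Theta)Q\subset L\subset Q^\Theta$. Put
$$\Lambda=L+2Q+\sum_{i\in I_{ns}}\mathbb Z\alpha_i.$$
The assignments $\deg E_i=\alpha_i$, $\deg F_i=0$, $\deg K_\lambda=\lambda$ grade the algebra $U$ by $Q/\Lambda$. The space $U(\alpha,\beta,\lambda)$ has degree $\alpha+\beta+\lambda$. By (2.3), the degree zero part is a right coideal subalgebra. Let $C$ be its intersection with $B_{\mathbf c,\mathbf s}$.

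The algebra $C$ contains the generators of $B^L_{\mathbf c,\mathbf s}$. So $\overline C$ contains $\mathfrak m$ and all $f_i+y_i$, which generate $\mathfrak k$ [Ko, Lemma 2.8]. Kolb's theorem gives $\overline C\subset U(\mathfrak k)$. Hence $C$ is a quantization of $\mathfrak k$, and $L(C)=\Lambda\cap Q^\Theta$.

Let $\lambda\in\Lambda\cap Q^\Theta$. Elements of $Q^\Theta$ have zero coordinates at $I_{ns}$. Deleting these coordinates gives $\lambda=l+2\mu$ with $l\in L$ and $\mu\in Q$. Then $\mu\in Q^\Theta$, so $2\mu=(1+\Theta)\mu\in L$. Thus $L(C)=L$, and Theorem C gives $C=B^L_{\mathbf c,\mathbf s}$. The same theorem shows that this algebra determines $(\mathbf c,\mathbf s,L)$. This proves part 1.

For part 2, let $B$ be any quantization. By Lemma 2.2 and part 1,
$$B\subset B^{\rm loc}=B^L_{\mathbf c,\mathbf s}\subset B_{\mathbf c,\mathbf s}.$$
Suppose also that $B\subset B_{\mathbf c',\mathbf s'}$ with $(\mathbf c',\mathbf s')\in\mathcal P$. Then $B^{\rm loc}\subset B_{\mathbf c',\mathbf s'}$, and the uniqueness in Theorem C gives $(\mathbf c',\mathbf s')=(\mathbf c,\mathbf s)$. The description of the maximal quantizations follows. ∎

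## 6. Proof of Theorem A

The implication (3)⇒(1) is Kolb's theorem, and (1)⇒(2) follows from Lemma 3.1. In finite type, the coisotropy of maximally split symmetric subalgebras is due to Foth and Lu [FL]. We prove (2)⇒(3).

Equip $\mathfrak g$ with the invariant form satisfying $(t_\lambda,t_\mu)=(\lambda,\mu)$. Its radical is the centre $\mathfrak c$, and $[x,y]=(x,y)t_\alpha$ for $x\in\mathfrak g_\alpha$, $y\in\mathfrak g_{-\alpha}$ [Kac, Ch. 2]. Put $\mathfrak s=\mathfrak g/\mathfrak c$. For linear operators, $\approx$ denotes equality modulo operators of finite rank.

**Lemma 6.1.** *Let $A$ be of infinite type. If $x\in\mathfrak s$ and $(\operatorname{ad}x)^2\approx0$ on $\mathfrak s$, then $x=0$.*

*Proof.* Suppose first that $A$ is affine. Then $\mathfrak s$ is a possibly twisted loop algebra of a finite-dimensional simple Lie algebra $\mathring{\mathfrak g}$ [Kac, Thms. 7.4 and 8.3]. The image of $(\operatorname{ad}x)^2$ is a finite-dimensional torsion-free module over a Laurent polynomial ring, so it is zero. Evaluation at any $\zeta\in\mathbb K^\times$ maps $\mathfrak s$ onto $\mathring{\mathfrak g}$, so $(\operatorname{ad}x(\zeta))^2=0$. The Jacobson–Morozov theorem gives $x(\zeta)=0$. Hence $x=0$.

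Now let $A$ be indefinite. There is $\gamma\in Q^+$ of full support with $\gamma(h_i)<0$ for all $i$, and every such element is a root [Kac, Lemma 5.3 and Thm. 5.6]. For large $N$, all positive multiples of $\gamma$ and of $N\gamma+\alpha_i$ are therefore roots. Consequently, if the roots take only finitely many values on $h\in\mathfrak h$, then $h\in\mathfrak c$.

Suppose $x\ne0$. Let $x_\alpha$ be its leading homogeneous component for a total group order on $Q$. If $y$ is homogeneous and $(\operatorname{ad}x_\alpha)^2y\neq0$, then this vector is the leading component of $(\operatorname{ad}x)^2y$. The homogeneous components of $\mathfrak s$ are finite-dimensional, so $(\operatorname{ad}x_\alpha)^2\approx0$. The preceding paragraph excludes $\alpha=0$.

Choose $y\in\mathfrak g_{-\alpha}$ with $[x_\alpha,y]=t_\alpha$. Let $e,f,h$ be the classes of $\operatorname{ad}x_\alpha$, $\operatorname{ad}y$, $\operatorname{ad}t_\alpha$ modulo finite rank operators, and put $c=(\alpha,\alpha)$. From $[e^2,f]=0$ we get
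$$(2h-c)e=e(2h+c)=0.$$
Taking the commutator of $(2h-c)e$ with $f$ gives $h(2h-c)=2cfe$. Therefore $h(2h-c)(2h+c)=0$. So the roots take finitely many values on $t_\alpha$, and $t_\alpha\in\mathfrak c$. But $(\gamma,\alpha)\neq0$ for every root $\alpha$, a contradiction. ∎

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition of $\theta$, and assume that $\mathfrak k=\mathfrak g^\theta$ is coisotropic. Let $R$ be the skew-symmetric operator acting as $\pm1$ on $\mathfrak n^\pm$ and as $0$ on $\mathfrak h$. Put
$$\pi=\tfrac12(1-\theta),\qquad J=\pi R\pi .$$

By [KW, 4.23], quoted in [Ko, Prop. 2.1], we have $\theta=\phi$ (first kind) or $\theta=\omega\phi$ (second kind). Here $\omega$ is the Chevalley involution. The map $\phi$ is a product of diagram automorphisms, elements of $\mathbb T$, and automorphisms $\exp\operatorname{ad}(ae_i)$, $\exp\operatorname{ad}(af_i)$ with $a\in\mathbb K$. All these maps preserve the form, so $\mathfrak k\perp\mathfrak p$.

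Each factor of $\phi$ commutes with $R$ on a subspace of finite codimension. For the exponentials, take $\bigoplus_{\alpha\ne0,\pm\alpha_i}\mathfrak g_\alpha$. Since $\omega R\omega=-R$, we get
$$\theta R\theta\approx R\ \text{ (first kind)},\qquad\theta R\theta\approx-R\ \text{ (second kind)}.\tag{6.1}$$

**Step 1: $J$ induces a derivation of $\mathfrak s$.** Let $a\otimes b\in\mathfrak g\otimes\mathfrak g$ act on $\mathfrak g$ by $y\mapsto(b,y)a$. Then
$$\delta(x)\text{ acts as }[R,\operatorname{ad}x].\tag{6.2}$$
Indeed, both sides are $1$-cocycles in $x$, and they agree on $e_i$ and $f_i$. In particular $[R,\operatorname{ad}x]\approx0$.

For $x\in\mathfrak k$, coisotropy and (6.2) give $[R,\operatorname{ad}x]\mathfrak p\subset\mathfrak k$. Hence $J$ commutes with $\operatorname{ad}\mathfrak k$. It is also skew-symmetric and kills $\mathfrak k+\mathfrak c$. For $x,y\in\mathfrak p$ and $z\in\mathfrak k$,
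$$(z,[Jx,y])=(J[z,x],y)=-([z,x],Jy)=-(z,[x,Jy]).$$
So $[Jx,y]+[x,Jy]$ lies in $\mathfrak k$ and is orthogonal to $\mathfrak k$. It therefore lies in $\mathfrak c$. Since $J[x,y]=0$, the claim follows.

**Step 2: $\theta$ is of the second kind and $J=0$.** We first work in $\mathfrak s$, using $\mathfrak k,\mathfrak p$ also for their images.

*Finite type.* Every automorphism is of the second kind. The derivation $J$ is inner, commutes with $\theta$, and kills $\mathfrak k$. So $J=\operatorname{ad}z$ with $z$ in the centre of $\mathfrak k$, which is zero by assumption.

*Infinite type, second kind.* By (6.1), $J=\pi\theta R\theta\pi\approx-J$, so $J\approx0$. Then $\operatorname{ad}(Jx)=[J,\operatorname{ad}x]\approx0$ for all $x$. Lemma 6.1 gives $J=0$ on $\mathfrak s$.

*Infinite type, first kind.* By (6.1), $J\approx R\pi\approx\pi R$. Since $R^2\approx1$, we get $J^2\approx\pi$. So $V=(J^2-\pi)\mathfrak s$ is a finite-dimensional $\mathfrak k$-submodule of $\mathfrak p$.

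Let $v\in V$. Then $[v,\mathfrak k]\subset V$. The space $[v,\mathfrak p\cap V^\perp]$ lies in $\mathfrak k$ and is orthogonal to $\mathfrak k$, so it is zero. Thus $\operatorname{ad}v\approx0$, and $v=0$ by Lemma 6.1.

Hence $J^2=\pi$. The eigenspaces of the derivation $J$ form a grading $\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\mathfrak s_1$ with $\mathfrak p=\mathfrak s_{-1}\oplus\mathfrak s_1$. For $x\in\mathfrak s_{\pm1}$, the operator $N=(\operatorname{ad}x)^2$ maps $\mathfrak s_{\mp1}$ to $\mathfrak s_{\pm1}$ and kills the other two summands. Therefore
$$\pm N=JN\approx RN\approx NR\approx NJ=\mp N.$$
So $N\approx0$, and $x=0$ by Lemma 6.1. Back in $\mathfrak g$, this says that $\mathfrak p\subset\mathfrak c$. Then $\mathfrak g=[\mathfrak g,\mathfrak g]\subset\mathfrak k$, contradicting $\theta\ne1$. So this case does not occur.

We have shown that $J\mathfrak g\subset\mathfrak c$. Since $\mathfrak g$ is perfect, $\mathfrak p=[\mathfrak k,\mathfrak p]$. Hence $J\mathfrak p=[\mathfrak k,J\mathfrak p]=0$, that is, $R\mathfrak p\subset\mathfrak k$. The spaces $\mathfrak q^\pm=(R\pm1)\mathfrak p$ therefore satisfy
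$$\mathfrak q^\pm\subset\mathfrak b^\pm,\qquad\mathfrak g=\mathfrak k+\mathfrak q^\pm,\qquad\theta\mathfrak q^+=\mathfrak q^-.\tag{6.3}$$

**Step 3: $\mathfrak k$ has type $(X,\tau)$ for an admissible pair.** From (6.3) we use only that $\mathfrak k+\mathfrak b^\pm=\mathfrak g$. We need two facts about involutions of the second kind, from [KW] and [PK]; see [Ko, Appendix A].

- The positive Borel subalgebra of $\mathfrak g(A)$ contains a $\theta$-stable Cartan subalgebra. This is conjugate to the standard one under the positive Borel subgroup.
- Suppose an involution preserves the standard Cartan subalgebra. Suppose that, for some $X\subset I$, the positive roots it keeps positive are exactly those in $Q_X$, and that it fixes their root spaces pointwise. Then on $\mathfrak g$ it is $\mathbb T$-conjugate to $\theta(X,\tau)$ for an admissible pair [Ko, §A.4].

By the first fact, $\theta=u\theta_1u^{-1}$, where $u$ comes from the positive Borel subgroup and $\theta_1$ preserves the standard Cartan subalgebra. We still have $\mathfrak g^{\theta_1}+\mathfrak b^+=\mathfrak g$. Let $\Theta_1$ be the induced map on $Q$, and let $S$ be the set of positive roots $\alpha$ with $\Theta_1\alpha>0$.

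The projection onto $\bigoplus_{\alpha\in S}\mathfrak g_{-\alpha}$ commutes with $\theta_1$ and kills $\mathfrak b^+$. It is therefore surjective on $\mathfrak g^{\theta_1}$. So $\theta_1$ fixes $\mathfrak g_{-\alpha}$ pointwise for $\alpha\in S$, and by invariance of the form also $\mathfrak g_\alpha$.

Put $X=\{i:\alpha_i\in S\}$. Every positive root in $Q_X$ lies in $S$. Conversely, $\alpha\in S$ satisfies $d(\alpha)=d(\Theta_1\alpha)\le0$, so $\alpha\in Q_X$. The second fact now applies. After changing $u$ by an element of $\mathbb T$, we have $\theta_1=\theta(X,\tau)$.

The automorphism $u$ preserves $\mathfrak u^+$ and $\mathfrak t+\mathfrak n^+$. So $\mathfrak k\cap\mathfrak b^+=u(\mathfrak n_X^+\oplus\mathfrak t)$ is a complement to $\mathfrak u^+$ in $\mathfrak t+\mathfrak n^+$. In particular (3.2) holds. By (3.3), this complement is $D$-stable, hence graded by $d$. It must be the degree zero part:
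$$\mathfrak k\cap\mathfrak b^+=\mathfrak n_X^+\oplus\mathfrak t .$$

Since $\delta\omega=-(\omega\otimes\omega)\delta$, the same argument applies to $\omega\theta\omega$. It gives $\mathfrak k\cap\mathfrak b^-=\mathfrak n_{X'}^-\oplus\mathfrak t'$ for an admissible pair $(X',\tau')$. Then $\mathfrak t'=\mathfrak k\cap\mathfrak h=\mathfrak t$ and $X'=\{i:h_i\in\mathfrak k\}=X$. So $\mathfrak m\subset\mathfrak k$, as required.

**Step 4: $\theta$ is $\mathbb T$-conjugate to $\theta_0=\theta(X,\tau)$.** By (6.3) and Step 3, the parabolic subalgebras $\mathfrak P^\pm=\mathfrak g_X+\mathfrak b^\pm$ equal $\mathfrak m+\mathfrak q^\pm$. So $\theta$ exchanges them, and it also exchanges their orthogonal spaces $\mathfrak u^\pm+\mathfrak c$. For $i\notin X$ we obtain
$$\theta f_i=-\tfrac12[\theta h_i,\theta f_i]\in[\mathfrak P^+,\mathfrak u^++\mathfrak c]\subset\mathfrak u^+.$$
For every $\eta$ as in Section 3, formula (3.3) gives
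$$(D_\eta-\eta(\alpha_i))(f_i+\theta f_i)=-\xi_\eta(f_i)t_i+(D_\eta-\eta(\alpha_i))\theta f_i\in\mathfrak k\cap\mathfrak b^+.$$
The $\mathfrak u^+$-component of this element must vanish. So every root $\alpha$ occurring in $\theta f_i$ satisfies $\eta(\alpha)=\eta(\alpha_i)$ for all $\eta$. By (2.1), $\alpha\in\{\alpha_i,\alpha_{\tau i}\}+Q_X^+$.

For $j\notin X$, the root spaces with roots in $\alpha_j+Q_X^+$ form the simple $\mathfrak g_X$-module generated by $e_j$. Its highest weight vector is $y_{\tau j}$. Since $\theta$ fixes $\mathfrak m$, the vector $\theta f_i$ is a $\mathfrak g_X$-highest weight vector of $\mathfrak t$-weight $-\alpha_i|_{\mathfrak t}$. By (2.2), $\theta f_i=\gamma_iy_i$ for some $\gamma_i\in\mathbb K^\times$.

The automorphism $\psi=\theta_0\theta$ fixes $\mathfrak g_X$ and satisfies $\psi f_i=\gamma_if_i$ and $\psi y_i=\gamma_i^{-1}y_i$. Hence $\psi e_{\tau i}=\gamma_i^{-1}e_{\tau i}$. The relation $[[e_i,f_i],e_i]=2e_i$ forces $\gamma_i=\gamma_{\tau i}$.

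Choose $x\in\mathbb T$, trivial on $Q_X$, with $x(\alpha_i)=x(\alpha_{\tau i})$ and $x(\alpha_i)^2=\gamma_i$ for $i\notin X$. Then $\psi=x^{-2}$ and $\theta_0x^{-1}=x\theta_0$. Therefore
$$\theta=\theta_0\psi=x\theta_0x^{-1}.$$
This proves Theorem A. ∎

**Remark.** The assumption on the centre in finite type cannot be dropped. For $\mathfrak{sl}_2$, the algebra $k[K^{\pm1}]$ quantizes the symmetric subalgebra $\mathfrak h$, whose involution does not satisfy (3). Further coisotropic positions of Hermitian pairs appear in [DNTY]. For these pairs, Step 3 shows that Theorem C still applies whenever $\mathfrak k+\mathfrak b^\pm=\mathfrak g$. We do not classify the remaining positions of finite type Hermitian pairs.
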